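\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\probdef}[4]{\begin{center}\fbox{\parbox{0.85\linewidth}{#1\par
\begin{tabularx}{\linewidth}{rX}
{\em Input:} & #2\\ {\em Yes:} & #3\\ {\em No:} & #4
\end{tabularx}}}\end{center}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\bF}{\mathbb F}
\newcommand{\E}{\mathbb E}

\title{Unconditional limits on proving complete inapproximability\\ of parameterized problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

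\begin{document}
\maketitle

\begin{abstract}
We prove, without any complexity assumption, that \textsc{Clique} has no fixed-parameter Turing reduction to the problem of distinguishing clique number $K$ from clique number $K^{o(1)}$, nor to constant-gap 2-CSP, if the reduction is computed by monotone circuits or by circuits whose depth depends only on the parameter. We also prove that \textsc{Hitting Set} has no bounded-depth many-one reduction to its approximation version with {\em any} ratio tending to infinity. Thus three central open questions of parameterized inapproximability have negative answers for bounded-depth reductions. Reductions that apply a linear code to the input, as PCP constructions do, escape these results. We show that such a reduction to either of the first two problems, reading $O(\log n)$ encoded bits per output bit, would yield constant-query locally decodable codes of polynomial length.

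\medskip\noindent{\em Keywords:} inapproximability, fixed-parameter tractability, circuit lower bounds, locally decodable codes
\end{abstract}

\section{Introduction}

An {\em fpt-algorithm} runs in time $f(k)\cdot|x|^{O(1)}$ on an instance $x$ with parameter $k$. An optimization problem is {\em completely inapproximable} if no fpt-algorithm, with the solution size as the parameter, achieves any nontrivial ratio that depends on the optimum alone. Marx~\cite{marx} proved this for monotone and antimonotone circuit satisfiability, using short reductions built from hash functions and Reed--Solomon codes. He asked whether the same can be shown for \textsc{Independent Set} (equivalently, \textsc{Clique}) and for \textsc{Hitting Set}, and he expected that this would need some form of the PCP theorem.

Much has been done since. \textsc{Hitting Set} is completely inapproximable unless $\text{FPT}=\text{W[1]}$ \cite{chenlin,klm}, and even almost logarithmic ratios are now excluded \cite{gr,lz}. Approximating \textsc{Clique} is W[1]-hard for every constant ratio \cite{lin} and for every ratio $K^{o(1)}$ \cite{kk,cfll}. Complete inapproximability of \textsc{Clique} was derived from Gap-ETH \cite{cck}. The Parameterized Inapproximability Hypothesis (PIH) of \cite{lrsz}, which is the parameterized counterpart of the PCP theorem, was derived from ETH \cite{glrsw}. The following three questions have remained open; see for example \cite{cfll}.
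\begin{enumerate}
\item[(Q1)] Does $\text{FPT}\ne\text{W[1]}$ imply that \textsc{Clique} is completely inapproximable?
\item[(Q2)] Does $\text{FPT}\ne\text{W[1]}$ imply PIH?
\item[(Q3)] Does $\text{FPT}\ne\text{W[2]}$ imply that \textsc{Hitting Set} is completely inapproximable? Every constant ratio is known to be W[2]-hard \cite{lrsw}.
\end{enumerate}
The first two have become more urgent. Refutations of ETH were announced in October 2026 (see \cite{molter} for an account), and they remove the assumptions used in \cite{cck,glrsw}.

Our first result is that the reductions asked for in all three questions {\em do not exist} if their depth is bounded by a function of the parameter (Theorems~\ref{th:depth} and~\ref{th:hitting}). This class contains the usual para-$\mathrm{AC}^0$ reductions, and we do not require uniformity. For (Q1) and (Q2) we rule out adaptive Turing reductions as well. In other words, give bounded-depth circuits free access to an approximation algorithm for \textsc{Clique} with ratio $K^{1-o(1)}$, or to an algorithm refuting PIH. They still cannot solve \textsc{Clique} in fixed-parameter size. Our second result is the same statement about (Q1) and (Q2) for monotone circuits of unrestricted depth (Theorem~\ref{th:monotone}).

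These classes are the natural home of the known gap constructions. For example, in the reduction of \cite{cfll} each output adjacency is a monotone function of boundedly many input adjacencies. As far as we can see, the reductions of \cite{lin,kk,lrsw} also have bounded depth once their combinatorial gadgets are fixed in advance. Such reductions encode the {\em solution} by an error-correcting code, but they do not encode the {\em instance}.

Classical PCP constructions do encode the instance, so we consider a third class. Here the input is encoded by an arbitrary binary linear code, and each output bit is an arbitrary function of $w$ encoded bits. The PCP theorem can be proved in this way with constant $w$. Our third result is that a reduction of this kind for (Q1) or (Q2) gives constant-query binary locally decodable codes (Theorem~\ref{th:linear}). Their length is polynomial if $w=O(\log n)$ and quasipolynomial if $w$ is polylogarithmic. Whether such codes exist is a long-standing question. The best length we know of for $M$-bit messages is $2^{2^{O((\log\log M)^2)}}$ \cite{psm}, a very recent improvement on matching vector codes \cite{efremenko}.

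The results on (Q1) and (Q2) share one entropy argument (Lemma~\ref{lem:lists}). A solution of the output instance consists of symbols of $O(\log n)$ bits, and each of its tests looks at two symbols. Hence a test can carry substantial information about only $O(1)$ of the $k$ vertices of the original clique. We show that there is a sub-solution, large enough to violate soundness, whose tests all ignore the same few vertices. The remaining work is to show, in each model, that deleting these vertices leaves those tests satisfied.

For this we build on the approximation method of Razborov~\cite{razborov} and on the planted-clique arguments of Rossman~\cite{rossman08,rossman14}. The sunflower step in Section~\ref{sec:monotone}, and Proposition~\ref{prop:essential} and Lemma~\ref{lem:junta} in Section~\ref{sec:depth}, are versions of his arguments. What is new is the treatment of gap instances. Chen and Flum~\cite{chenflum} showed that \textsc{Clique} cannot be approximated {\em within} para-$\mathrm{AC}^0$; we show that approximating it is nevertheless strictly easier than solving it. Monotone circuits with a different kind of oracle are studied in \cite{ko}. Lin and Zheng~\cite{lz} recently gave evidence against a positive answer to (Q3): superconstant gaps are equivalent to exact instances with subpolynomially many sets to hit. Theorem~\ref{th:hitting} is an unconditional obstruction, proved in a different way. The link between smooth decoders and local decodability is due to Katz and Trevisan~\cite{kt}, and Ishai and Kushilevitz~\cite{ik} used such codes as a barrier in secure computation.

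Finally, we stress that we do not settle (Q1)--(Q3) for unrestricted fpt-reductions. Some restriction is unavoidable in a negative result at present: if $\text{FPT}=\text{W[2]}$, then all the reductions in question trivially exist.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. In every proof we first fix a sufficiently large $k$ and then let $n$ tend to infinity. The symbols $O$ and $o$ refer to $n$, and the hidden constants may depend on everything else.

\medskip\noindent\textbf{Gap problems.} We use the multicolored form of \textsc{Clique}. The input is a $k$-partite graph with parts $V_1,\dots,V_k$ of size $n$, given by one bit for each possible edge, and the question is whether it has a $k$-clique. As in \cite{marx}, we work with the decision versions of approximation problems. Let $2\le g(K)\le K$, $0<\varepsilon<1$, and $\rho(K)\ge1$.

\probdef{\textsc{Gap Clique}$_g$}{The adjacency matrix of a graph on $[N]$, and a parameter $K\ge2$.}{There is a clique of size $K$.}{There is no clique of size $g(K)$.}

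\probdef{\textsc{Gap CSP}$_\varepsilon$}{$K$ variables with domain $[N]$, a nonempty set $E$ of pairs of variables, and for each pair in $E$ a 0-1 table of the allowed values.}{Some assignment satisfies every constraint.}{Every assignment violates more than $\varepsilon|E|$ constraints.}

\probdef{\textsc{Gap Hitting Set}$_\rho$}{The incidence matrix of at most $N$ subsets of $[N]$, and a parameter $K$.}{There is a hitting set of size at most $K$.}{There is no hitting set of size at most $K\rho(K)$.}

Complete inapproximability of \textsc{Clique} means that the first problem is hard for arbitrarily slowly growing $g$. PIH says that the second problem is hard for some $\varepsilon$. Complete inapproximability of \textsc{Hitting Set} means that the third is hard for every computable $\rho$. {\em Throughout the paper, $\Pi$ denotes either \textsc{Gap Clique}$_g$ with $g(K)=K^{o(1)}$, or \textsc{Gap CSP}$_\varepsilon$ with a fixed $\varepsilon$.}

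The two choices of $\Pi$ have a common description. The {\em shape} of an instance consists of $K$, $N$ and $E$, where for \textsc{Gap Clique} we let $E$ contain all pairs from $[K]$. The bits of the instance are its {\em cells}; the diagonal cells of an adjacency matrix are $0$. A {\em witness} is a tuple $\pi\in[N]^K$, and the members of $E$ are {\em tests}. The test $xy$ reads one cell, determined by $x,y,\pi_x,\pi_y$, and it passes if this cell is $1$. For \textsc{Gap Clique}, a set of tests is {\em decisive} if it consists of all pairs inside a $g(K)$-element subset of $[K]$. For \textsc{Gap CSP}, it is decisive if it has at least $(1-\varepsilon)|E|$ members. Then an instance is a yes-instance if and only if some witness passes all tests. It is a no-instance if and only if no witness passes a decisive set of tests.

\medskip\noindent\textbf{Reductions.} A {\em $\Pi$-circuit} has input gates, constants, NOT gates, AND and OR gates of unbounded indegree, and {\em $\Pi$-gates}. A $\Pi$-gate has a fixed shape and one incoming wire for each cell. An {\em evaluation} on a given input assigns a bit to every gate so that the ordinary gates are computed correctly, and every $\Pi$-gate has value $1$ on a yes-instance and $0$ on a no-instance. The {\em size} of a circuit is the number of gates and wires.

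\begin{definition}
A {\em circuit reduction} from \textsc{Clique} to $\Pi$ is a family of $\Pi$-circuits, one for each $k$ and $n$, such that every evaluation gives the correct answer at the output gate. For some function $f$, the size is $f(k)n^{O(1)}$ and all $\Pi$-gates have $K\le f(k)$. The reduction is {\em monotone} if there are no NOT gates, and has {\em bounded depth} if the depth is at most $f(k)$.\footnote{One could ask for correctness only when equal queries get equal answers. This changes nothing. A bounded-depth circuit can reuse the answer to the first identical query, and our proof for monotone circuits uses only two fixed oracles.}
\end{definition}

A {\em many-one} reduction computes the cells of a single instance, whose shape depends only on $k$ and $n$. It maps yes-instances to yes-instances and no-instances to no-instances, with $K\le f(k)$ and $N\le f(k)n^{O(1)}$. It has bounded depth if the cells are computed by an ordinary circuit of size $f(k)n^{O(1)}$ and depth at most $f(k)$.

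For every reduction there is an integer $c$, independent of $k$, such that the size and $N$ are at most $n^c$ for each fixed $k$ and all large $n$. We call $c$ the {\em exponent} of the reduction.

\medskip\noindent\textbf{Random graphs and placements.} Let
\[
p=n^{-2/(k-2)},\qquad \beta(t)=\frac{t(t-1)}{k-2},\qquad\text{so that } p^{-\binom t2}=n^{\beta(t)}.
\]
We denote by $G$ the random graph that contains each possible edge independently with probability $p$. The expected number of $k$-cliques on $V_1,\dots,V_k$ is $n^{k-\beta(k)}=o(1)$.

We will plant one or several cliques into $G$. Let $\Omega$ be a constant-size set of {\em slots}. Each slot is assigned to a part, and the slots are divided into {\em groups}, with the slots of a group assigned to distinct parts. Except in Theorem~\ref{th:hitting}, $\Omega=[k]$ is a single group and slot $i$ is assigned to $V_i$. A {\em placement} $X$ maps some of the slots to vertices of their parts. Its {\em size} is the number of these slots, and $X_B$ is its restriction to $B$. The graph $\cl(X)$ joins the images of any two slots in the same group. We denote by $A$ a uniformly random placement of all slots, independent of $G$. If $\Omega=[k]$, we write $A=(v_1,\dots,v_k)$ and identify each $V_i$ with $[n]$.

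A family of placements is {\em sparse} if, for every $t$, it has at most $n^{\beta(t)+1/8}$ members of size $t$.

\begin{lemma}\label{lem:sparse}
Let $s\ge1$ and $L=s+2$, and let $k$ be large enough in terms of $s$. The following hold for every sparse family $\cF$ when $n$ is large.
\begin{enumerate}
\item[(a)] The probability that $A$ extends a member of size in $(s,k-L]$ is at most $n^{-s}$.
\item[(b)] At most $n^{1/2}/2$ vertices occur in members of size at most $s$.
\item[(c)] The probability that $A$ extends a nonempty member of size at most $s$ is $O(n^{-1/2})$.
\end{enumerate}
\end{lemma}
\begin{proof}
A placement of size $t$ is extended by $A$ with probability $n^{-t}$. For $s+1\le t\le k-s-2$ and large $k$,
\[
t-\beta(t)=\frac{t(k-1-t)}{k-2}\ge\frac{(s+1)(k-2-s)}{k-2}\ge s+\frac12 .
\]
So the probability in (a) is at most $kn^{-s-3/8}$. For large $k$ we have $\beta(s)\le 1/4$, so the number of vertices in (b) is $O(n^{3/8})$. Part (c) follows from (b).
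\end{proof}

\section{Witnesses and lists}

Suppose that every cell ``knows about'' only a short list of input vertices. The following lemma says that, however witnesses are assigned to cliques, some witness has a decisive set of tests that knows nothing about several vertices of its clique.

\begin{lemma}\label{lem:lists}
Let $c,L\ge1$, let $k$ be large enough in terms of $\Pi,c,L$, and let $n$ be large enough in terms of $k$ and $K$. Consider a shape with parameter $K$ and $N\le n^c$. Suppose that we are given
\begin{itemize}
\item a list $\Lambda_i(a)\subseteq[n]$ of size at most $n^{1/2}$ for every cell $a$ and every $i\in[k]$,
\item a set $\cA\subseteq[n]^k$ of size at least $n^{k-c}$, and a witness $\pi(A)$ for every $A\in\cA$.
\end{itemize}
Then there are $A=(v_1,\dots,v_k)\in\cA$, a decisive set $D$, and a set $J\subseteq[k]$ of size $L$ such that $v_i\notin\Lambda_i(a)$ for every $i\in J$ and every cell $a$ read by a test of $D$ under $\pi(A)$.
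\end{lemma}
\begin{proof}
Say that a test {\em exposes} $i$ at $A$ if $v_i\in\Lambda_i(a)$ for the cell $a$ that it reads under $\pi(A)$. There are at most $2^{kK^2}\le n$ possibilities for which tests expose which indices. Keep only those $A\in\cA$ that have the most frequent pattern, and choose $A$ uniformly among them. We measure entropy with logarithms to base $n$. With $C=c+1$, we have
\[
H(A)\ge k-C,\qquad H(v_i)\le1,\qquad H(\pi_x)\le C,
\]
and $H(v_i\mid\pi_x,\pi_y)\le1/2$ whenever $xy$ exposes $i$. For any random variable $Z$, the inequality $H(A)\le H(Z)+\sum_iH(v_i\mid Z)$ gives
\begin{equation}\label{eq:few}
\bigl|\{i: H(v_i\mid Z)<3/4\}\bigr|\le 4(H(Z)+C).
\end{equation}
In particular, each test exposes at most $12C$ indices. Fix $\lfloor k/L\rfloor$ disjoint {\em blocks} of $L$ indices. We say that a test exposes a block if it exposes one of its indices. We need a block that is exposed by no test of some decisive set.

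For \textsc{Gap CSP}, some block is exposed by at most a $12C/\lfloor k/L\rfloor\le\varepsilon$ fraction of the tests, and we are done.

For \textsc{Gap Clique}, let $t=4C+1$, and let $K_0$ be such that $(4g(K))^t\le K$ for all $K\ge K_0$. If $K<K_0$, then all tests together expose at most $12CK_0^2$ indices, and some block is not exposed at all. So let $K\ge K_0$ and $g=g(K)$. Suppose for contradiction that, for every block, every $g$-element subset of $[K]$ contains a pair exposing it. We construct sets $S_j\subseteq[K]$ and random variables $Z_j$, for $0\le j\le t$, such that
\[
|S_j|\ge(4g)^{t-j},\qquad H(Z_j)\le j(C+L),\qquad H(\pi_y\mid Z_j)\le C-j/4\quad\text{for all } y\in S_j.
\]
This is impossible for $j=t$, as $S_t$ is nonempty and $C-t/4<0$.

Start with $S_0=[K]$ and a constant $Z_0$. Let $j<t$. Call a block {\em fresh} for $x\in S_j$ if $H(v_i\mid Z_j,\pi_x)\ge3/4$ for all of its indices $i$. By \eqref{eq:few}, at most $4(t(C+L)+2C)$ blocks are not fresh for $x$. For large $k$, this is at most half of the blocks. Hence some block $J$ is fresh for every member of a set $S'\subseteq S_j$ with $|S'|\ge|S_j|/2$.

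The pairs exposing $J$ form a graph on $S'$ without an independent set of size $g$. So this graph has a vertex $x$ of degree at least
\[
|S'|/g-1\ge2(4g)^{t-j-1}-1\ge(4g)^{t-j-1}.
\]
Let $S_{j+1}$ be the neighborhood of $x$, and let $Z_{j+1}=(Z_j,\pi_x,(v_i)_{i\in J})$. If $y\in S_{j+1}$, then $xy$ exposes some $i\in J$, and
\begin{align*}
H(\pi_y\mid Z_{j+1})&\le H(\pi_y\mid Z_j,\pi_x,v_i)\\
&=H(\pi_y\mid Z_j,\pi_x)-H(v_i\mid Z_j,\pi_x)+H(v_i\mid Z_j,\pi_x,\pi_y)\\
&\le (C-j/4)-3/4+1/2 .
\end{align*}
This completes the construction.
\end{proof}

\section{Monotone reductions}\label{sec:monotone}

We use the following sunflower lemma.

\begin{proposition}[Rossman \cite{rossman14}]\label{prop:sunflower}
For every $e\ge1$ there is a constant $\kappa$ such that the following holds for all $p,\theta\in(0,1/2]$. Every family of more than $(\kappa\log(1/\theta)/p)^e$ sets of size $e$ has a subfamily $\cS$ with at least two members and the following property. If $W$ contains each element independently with probability $p$, then $W\cup\bigcap\cS$ contains a member of $\cS$ with probability at least $1-\theta$.
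\end{proposition}

\begin{thm}\label{th:monotone}
There is no monotone circuit reduction from \textsc{Clique} to $\Pi$.
\end{thm}
\begin{proof}
Suppose that there is one, with exponent $c$. Let $s=c+1$ and $L=s+2$, and let $k$ be large. Replace the AND and OR gates by gates of indegree two; there are still at most $n^c$ gates. We compare two evaluations. On the input $\cl(A)$ we use the {\em cautious} evaluation, in which a $\Pi$-gate has value $1$ only on yes-instances. On the input $G$ we use the {\em generous} evaluation, in which it has value $0$ only on no-instances. The output is always $1$ in the first case, and it is $0$ with probability $1-o(1)$ in the second.

We consider families of placements of size different from $1$. Such a family {\em accepts} a graph if the graph contains $\cl(X)$ for some member $X$. Thus it accepts $\cl(A)$ if and only if $A$ extends a member. To each gate we assign an {\em approximator}, which is a sparse family whose members have size at most $s$. Input gates and constants are represented exactly. For any other gate, we first define a {\em raw} family from the approximators of its inneighbors.
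\begin{itemize}
\item For an OR gate, take the union of the two families.
\item For an AND gate, take all placements $X\cup Y$, where $X$ and $Y$ come from the two families and agree on their common slots.
\item For a $\Pi$-gate and a graph $F$, let $R(F)$ be the instance whose cells are the values of the incoming approximators on $F$. Take all placements $X$ of size at most $k-L$, and different from $1$, for which $R(\cl(X))$ is not a no-instance.
\end{itemize}
All raw members have size at most $k-L$. We turn the raw family into the approximator in two steps.

First, let $\theta=n^{-k-c-2}$. Suppose that the edge sets of the members with some common domain contain a subfamily $\cS$ as in Proposition~\ref{prop:sunflower}. Its intersection is $\cl(Y)$, where $Y$ is the common restriction of these members; if that restriction has size $1$, we take $Y$ to be empty. Replace the members in $\cS$ by $Y$. No accepted graph is lost, and $G$ becomes newly accepted with probability at most $\theta$. The family shrinks each time, so we can repeat this at most $(n+1)^k$ times. The total error on $G$ is at most $n^{-c-1}$. At the end, Proposition~\ref{prop:sunflower} shows that there are at most $n^{\beta(t)}(\log n)^{O(1)}$ members of size $t$, so the family is sparse.

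Second, delete the members of size greater than $s$. By Lemma~\ref{lem:sparse}(a), this changes the value on $\cl(A)$ with probability at most $n^{-s}$.

Call $A$ {\em bad} for a $\Pi$-gate if $R(\cl(A))$ is a yes-instance but the raw family rejects $\cl(A)$. We claim that $A$ is bad with probability less than $n^{-c-1}$. Otherwise, apply Lemma~\ref{lem:lists} with $c+1$ in place of $c$. Let $\cA$ be the set of bad placements, and let $\pi(A)$ pass all tests in $R(\cl(A))$. Let $\Lambda_i(a)$ consist of the vertices of $V_i$ that occur in the approximator of cell $a$; this list is short by Lemma~\ref{lem:sparse}(b). We obtain a bad $A$, a decisive set $D$, and a set $J$. The approximator of each cell read by $D$ has a member extended by $A$, and this member uses no slot of $J$. Therefore all tests of $D$ still pass in $R(\cl(A_{[k]\setminus J}))$. So $A_{[k]\setminus J}$ is in the raw family, a contradiction.

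Over all gates, the errors listed above have total probability $o(1)$. When none occurs, the following hold for every gate, by induction.
\begin{enumerate}
\item[(1)] If the cautious value on $\cl(A)$ is $1$, then the approximator accepts $\cl(A)$.
\item[(2)] If the approximator accepts $G$, then the generous value on $G$ is $1$.
\end{enumerate}
The induction step is immediate for AND and OR gates. For a $\Pi$-gate, we use that changing cells from $0$ to $1$ preserves both being a yes-instance and not being a no-instance. In (1), $R(\cl(A))$ is therefore a yes-instance, and $A$ is not bad. In (2), $G$ contains $\cl(X)$ for a raw member $X$. Hence $R(G)$ is not a no-instance, and neither is the instance formed by the generous values.

By (2), the approximator of the output gate rejects some graph, so it does not contain the empty placement. By Lemma~\ref{lem:sparse}(c), it accepts $\cl(A)$ with probability $o(1)$. This contradicts (1).
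\end{proof}

\section{Bounded-depth reductions}\label{sec:depth}

In this section, an {\em $\mathrm{AC}^0$ function} is a function of the edge bits that has an ordinary circuit of depth $d$ and size $n^{a}$, where $d$ and $a$ do not depend on $n$. They may depend on $k$. We need a standard consequence of the switching lemma.

\begin{proposition}[\cite{ajtai,fss,hastad}]\label{prop:switch}
For all $d,a,b$ and $\delta>0$ there is a constant $w$ such that the following holds for large $n$. Take a function with a circuit of depth $d$ and size $n^a$. Independently for each variable, leave it free with probability $n^{-\delta}$, and otherwise fix it to a uniformly random bit. Then the resulting function depends on more than $w$ variables with probability at most $n^{-b}$.
\end{proposition}

A placement $X$ is {\em essential} for a function $\psi$ at $G$ if the map $B\mapsto\psi(G\cup\cl(X_B))$, defined on the subsets of the domain of $X$, depends on every slot of this domain. Let $\cE(\psi,G)$ be the family of essential placements.

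\begin{proposition}\label{prop:essential}
For all $d,a,b$ and large $n$, and for every $\psi$ with a circuit of depth $d$ and size $n^a$, the family $\cE(\psi,G)$ is sparse with probability at least $1-n^{-b}$.
\end{proposition}
\begin{proof}
Let $\sigma=n^{-\delta}$, where $\delta=1/(16|\Omega|^2)$. Set each variable to $0$ with probability $1-2p/(1-\sigma)$. Leave each remaining variable free with probability $\sigma$, and otherwise fix it to a uniformly random bit. The variables fixed to $1$ form a graph distributed as $G$. Given $G$, each non-edge is free independently, with probability at least $p\sigma$.

Fix $t$ and an integer $j>16(b+1)$. Let $M$ be the number of essential placements of size $t$. Let $M'$ count those among them for which all edges of $\cl(X)\setminus G$ are free. Any $j$ placements involve at most $j\binom t2$ edges, so
\[
\E[M'^j\mid G]\ge(p\sigma)^{j\binom t2}M^j .
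\]
If $X$ is counted in $M'$, then each of its vertices is an endpoint of an edge on which the restricted function depends. By Proposition~\ref{prop:switch}, there are only $O(1)$ such edges, and hence $M'=O(1)$, except with probability $n^{-tj}$. Since $M'=O(n^t)$ always holds, $\E[M'^j]=O(1)$. Therefore $\E[M^j]=O(n^{j(\beta(t)+1/16)})$. By Markov's inequality, $M>n^{\beta(t)+1/8}$ has probability $O(n^{-j/16})$. Now sum over $t$.
\end{proof}

Let $s$, $L=s+2$ and $k$ be as in Lemma~\ref{lem:sparse}, with $3s\le k-L$. Fix $G$ such that $\cE(\psi,G)$ is sparse. Let $\Lambda(\psi)$ be the set of vertices that occur in essential placements of size at most $s$. This set does not depend on $A$, and it has size at most $n^{1/2}/2$. For $B\subseteq\Omega$, write
\[
h_\psi(B)=\psi(G\cup\cl(A_B)),
\]
and call $B$ essential if $A_B$ is. We say that $\psi$ is {\em regular} at $A$ if no essential set has size in $(s,k-L]$. By Lemma~\ref{lem:sparse}(a), this fails with probability at most $n^{-s}$.

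Suppose that $\psi$ is regular. The union of two essential sets is essential, so there is a unique maximal essential set of size at most $s$. We denote it by $\core\psi$. The placement $A$ maps $\core\psi$ into $\Lambda(\psi)$. Moreover,
\begin{equation}\label{eq:core}
h_\psi(B)=h_\psi(B\cap\core\psi)\qquad\text{whenever } |B|\le k-L .
\end{equation}
Indeed, restrict $h_\psi$ to the subsets of $B$. The slots on which this restriction depends form an essential set, and regularity puts that set inside $\core\psi$.

From now on we replace large AND and OR gates by chains of gates of indegree two, and we identify a gate with the function it computes. Each new gate computes a partial conjunction or disjunction. So all gates of a bounded-depth circuit still compute $\mathrm{AC}^0$ functions.

\begin{lemma}\label{lem:junta}
Consider an ordinary circuit with at most $n^{s-1}$ gates of indegree at most two. Fix $G$ such that $\cE(\psi,G)$ is sparse for all gates $\psi$. With probability $1-O(n^{-1/2})$ over $A$, all gates are regular, \eqref{eq:core} holds for all gates and {\em all} $B\subseteq\Omega$, and $h_\psi$ is constant for any one gate $\psi$ chosen in advance.
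\end{lemma}
\begin{proof}
With the stated probability, $A$ is injective, all gates are regular, and the chosen gate has an empty core (Lemma~\ref{lem:sparse}(c)). We use induction over the circuit. The function $h_\psi$ depends only on a set $U$ of at most $2s$ slots. For an input gate, $U$ consists of the slots mapped to the endpoints of its edge. For any other gate, $U$ is the union of the cores of its inneighbors. Hence
$h_\psi(B)=h_\psi(B\cap U)=h_\psi(B\cap U\cap\core\psi)=h_\psi(B\cap\core\psi)$.
\end{proof}

This induction breaks down at a $\Pi$-gate, whose value may depend on the whole planted clique. We get around this by using the freedom in the promise.

\begin{thm}\label{th:depth}
There is no bounded-depth circuit reduction from \textsc{Clique} to $\Pi$.
\end{thm}
\begin{proof}
Suppose that there is one, with exponent $c$. Let $s=c+1$ and let $k$ be large. Let every $\Pi$-gate compute the function ``some witness passes a decisive set.'' This respects the promise. The function has a DNF of size $O(N^K)$, so all of the at most $n^c$ gates compute $\mathrm{AC}^0$ functions. By Proposition~\ref{prop:essential}, we can fix a graph $G$ without a $k$-clique such that $\cE(\psi,G)$ is sparse for every gate $\psi$.

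With probability $1-o(1)$ over $A$, all gates are regular and the output gate has an empty core. When all gates are regular, define
\[
\psi^*=h_\psi(\core\psi).
\]
By \eqref{eq:core}, $\psi^*=h_\psi(B)$ for every $B\supseteq\core\psi$ of size at most $k-L$. We show that, with probability $1-o(1)$, the values $\psi^*$ form an evaluation of the circuit on the input $G\cup\cl(A)$. This gives a contradiction: the input has a $k$-clique, but the output gate $\psi$ has $\psi^*=\psi(G)=0$.

An input gate depends on at most two slots, so its starred value is the correct bit of $G\cup\cl(A)$. For an AND, OR or NOT gate, let $B$ be the union of its core and the cores of its inneighbors. The starred values of these gates are their values on $G\cup\cl(A_B)$, so they are consistent.

Now let $\psi$ be a $\Pi$-gate. We identify each of its cells with the gate that feeds it, and let $R^*$ be the instance formed by their starred values. It suffices to show that each of the following events has probability $O(n^{-c-1})$.
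\begin{enumerate}
\item[(1)] All gates are regular, $R^*$ is a yes-instance, and $\psi^*=0$.
\item[(2)] All gates are regular, $R^*$ is a no-instance, and $\psi^*=1$.
\end{enumerate}

Suppose that (1) has probability at least $n^{-c-1}$. Apply Lemma~\ref{lem:lists}, with $c+1$ in place of $c$, to the placements in this event. Let $\pi(A)$ pass all tests in $R^*$, and let $\Lambda_i(a)=(\Lambda(a)\cup\Lambda(\psi))\cap V_i$. We obtain $A$, $D$ and $J$. As $D$ is nonempty, the set $B=[k]\setminus J$ contains $\core\psi$. It also contains the core of every cell read by $D$. All these cells therefore have value $1$ on $G\cup\cl(A_B)$. Thus $\psi^*=h_\psi(B)=1$, a contradiction.

For (2), we define a set of vertices $\Lambda^B$ for each $B\subseteq[k]$. If $h_\psi(B)=1$, take the first witness and decisive set that pass on the input $G\cup\cl(A_B)$, and let $\Lambda^B$ be the union of $\Lambda(a)$ over the cells $a$ that they read. Otherwise let $\Lambda^B$ be empty. This set depends only on $B$ and $A_B$, and it has size $O(n^{1/2})$.

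Suppose that (2) occurs, and let $B\supseteq\core\psi$ have size at most $k-L$. Then $h_\psi(B)=1$. If all the cells in the definition of $\Lambda^B$ had their cores inside $B$, their starred values would be $1$, and $R^*$ would not be a no-instance. Hence $v_i\in\Lambda^B$ for some $i\notin B$. Start with $B_0=\core\psi$ and apply this observation $m=2c+4$ times, which is possible as $k$ is large. We get indices $i_1,\dots,i_m$ with
\[
i_j\notin B_{j-1},\qquad v_{i_j}\in\Lambda^{B_{j-1}},\qquad B_j=B_{j-1}\cup\{i_j\}.
\]
For a fixed sequence $(B_0,i_1,\dots,i_m)$ this has probability $O(n^{-m/2})$, because $v_{i_j}$ is independent of $A_{B_{j-1}}$. There are $O(1)$ sequences, so (2) has probability $O(n^{-c-2})$.
\end{proof}

In Theorems~\ref{th:monotone} and~\ref{th:depth}, the assumption on $g$ is used only in Lemma~\ref{lem:lists}, to get $(4g(K))^{4c+9}\le K$ for large $K$. We therefore have a quantitative version.

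\begin{corollary}
Let $g$ be arbitrary. If there is a monotone or bounded-depth circuit reduction with exponent $c$ from \textsc{Clique} to \textsc{Gap Clique}$_g$, then $g(K)>K^{1/(4c+10)}$ for infinitely many $K$.
\end{corollary}

We turn to \textsc{Hitting Set}. Here a solution has to pass polynomially many tests, so Lemma~\ref{lem:lists} does not apply. Instead, we plant several near-solutions, each spoiled by its own random vertex. We then show that no single set of the output can notice all of these vertices.

\begin{thm}\label{th:hitting}
If $\rho(K)\to\infty$, then there is no bounded-depth many-one reduction from \textsc{Hitting Set} to \textsc{Gap Hitting Set}$_\rho$.
\end{thm}
\begin{proof}
Consider graphs with parts $V_0,V_1,\dots,V_k$ of size $n$. Call such a graph {\em good} if it has a $k$-clique on $V_1,\dots,V_k$ whose vertices have no common neighbor in $V_0$. This is an instance of \textsc{Hitting Set} with parameter $k$. The universe is $V_1\cup\dots\cup V_k$, and the sets are
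\begin{itemize}
\item $V_i$, for $i\in[k]$;
\item $V_i\setminus\{v\}$ together with the neighbors of $v$ in $V_j$, for distinct $i,j\in[k]$ and $v\in V_i$;
\item the non-neighbors of $u$, for $u\in V_0$.
\end{itemize}
Each incidence is a constant, an edge bit, or a negated edge bit. So a reduction as in the theorem gives a bounded-depth circuit with some exponent $c$ that maps each graph $F$ to an instance $R(F)$. This is a yes-instance if $F$ is good, and a no-instance otherwise.

Let $r=2c+1$, and let $K_0\ge1$ be such that $\rho(K)\ge r$ for all $K\ge K_0$. Let $s=c(K_0+1)+2$ and let $k$ be large. We use the slots $\Omega=[r]\times\{0,\dots,k\}$, where $(j,i)$ belongs to group $j$ and is assigned to $V_i$. Let $B_j=\{j\}\times[k]$ and $u_j=A(j,0)$. The random graph $G$ now has $k+1$ parts. Define
\[
G_j=G\cup\cl(A_{B_j}),\qquad G'_j=G\cup\cl(A_{\Omega\setminus\{(j,0)\}}),\qquad G^*=G\cup\cl(A).
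\]

With probability $1-o(1)$, every $G_j$ is good, while $G$ and $G^*$ are not. Indeed, the expected number of common neighbors of $A_{B_j}$ in $V_0$ in the graph $G_j$ is $np^k=o(1)$. For $G$ and $G^*$, we may assume that $A$ is injective. It suffices to check that the only $k$-cliques of $G^*$ on $V_1,\dots,V_k$ are the planted ones, since these have the common neighbors $u_j$ and are unlikely to be present in $G$. The expected number of cliques with exactly $t<k$ planted vertices is $O(n^{k-t-\beta(k)+\beta(t)})$. This is $o(1)$, because
\[
\beta(k)-\beta(t)=\frac{(k-t)(k+t-1)}{k-2}>k-t .
\]
There are $O(1)$ ways to choose $k$ planted vertices from several groups, and each needs an edge of $G$ to be a clique.

Suppose first that $K<K_0$. Trying all candidate hitting sets gives a bounded-depth circuit of size at most $n^{s-1}$ that decides goodness. By Proposition~\ref{prop:essential} and Lemma~\ref{lem:junta}, it gives the same answer on $G$ and $G_1$ with probability $1-o(1)$, a contradiction. So $\rho(K)\ge r$.

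Let $S_j$ be the first hitting set of size at most $K$ in $R(G_j)$, or the empty set if there is none. It depends only on $G$ and $A_{B_j}$. We claim that, with probability $1-o(1)$,
\begin{enumerate}
\item[(1)] $S_j$ is a hitting set in $R(G'_j)$ for every $j$, and
\item[(2)] $S_1\cup\dots\cup S_r$ is a hitting set in $R(G^*)$.
\end{enumerate}
As $R(G^*)$ is a no-instance and $rK\le K\rho(K)$, claim (2) is the required contradiction.

To prove (1), take a placement $Y$ of $B_j$ and a set $S\subseteq[N]$ of size at most $K$. The function that maps $F$ to the truth value of ``$S$ is a hitting set in $R(F\cup\cl(Y))$'' has a bounded-depth circuit of size at most $n^{c+1}\le n^{s-1}$. There are polynomially many pairs $(Y,S)$. By Proposition~\ref{prop:essential}, with probability $1-o(1)$ all gates of all these circuits have sparse essential families at $G$. Fix such a $G$, and fix $Y=A_{B_j}$; this also fixes $S=S_j$. The other groups are still placed uniformly at random. Apply Lemma~\ref{lem:junta} to their slots. With probability $1-o(1)$, planting them does not change the output of the circuit for $(Y,S)$. This proves (1).

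To prove (2), apply Proposition~\ref{prop:essential} and Lemma~\ref{lem:junta} to the circuit computing $R$. We may assume that all its essential families are sparse, that every cell depends only on the slots in its core, and that (1) holds. Suppose that the $e$-th set of $R(G^*)$ misses every $S_j$. For each $j$, some $z\in S_j$ belongs to the $e$-th set in $R(G'_j)$ but not in $R(G^*)$. So the core of the cell $(z,e)$ contains the slot $(j,0)$. Hence
\[
u_j\in\bigcup_{z\in S_j}\Lambda(z,e)\qquad\text{for every } j\in[r].
\]
The sets on the right have size at most $Kn^{1/2}$, and they are determined by $G$ and $A_{B_1},\dots,A_{B_r}$. The vertices $u_1,\dots,u_r$ are independent of these and of each other. So the probability that the displayed condition holds for some $e$ is at most $n^c(Kn^{-1/2})^r=o(1)$.
\end{proof}

The proof excludes even the constant ratio $2c+1$. Thus the exponent of a bounded-depth reduction must grow at least linearly with the ratio, and the W[2]-hardness of all constant ratios \cite{lrsw} cannot be pushed further by such reductions.

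\section{Linear reductions}

A many-one reduction has {\em width} $w$ if every cell of the output is a function of at most $w$ fixed linear forms, over $\bF_2$, of the input bits. We place no computational restriction on the forms or on the functions. A symbol of a linear code over $\bF_{2^b}$ counts as $b$ forms.

The classical PCP theorem can be proved with constant width. Encode the input by a good binary linear code, take a PCP of proximity \cite{bghsv,dr} for the encodings of the yes-instances, and substitute the encoded input into the tests of the verifier. We show that the parameterized analogue needs much stronger codes.

A linear code is {\em $(q,\delta)$-locally decodable} if every message bit can be recovered with probability at least $3/4$, by reading at most $q$ bits, from any word within relative distance $\delta$ of the codeword.

\begin{thm}\label{th:linear}
Suppose that there is a many-one reduction from \textsc{Clique} to $\Pi$ with exponent $c$ and width $w(k,n)$. Then there are constants $k$, $q'$ and $\delta>0$ such that, for all large $n$, there is a binary linear $(q',\delta)$-locally decodable code with message length $\lfloor\sqrt n\rfloor$ and length $O(2^{w(k,n)}n^{2c})$.
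\end{thm}
\begin{proof}
Let $k$ be large and even. Put $m=n^2$, $w=w(k,n)$ and $q=f(k)^2\ge K^2$. Let $P=O(n^{2c})$ be the number of cells. For $i\in[k/2]$, index the input bits between $V_{2i-1}$ and $V_{2i}$ by $[m]$. A placement $A$ then corresponds to a tuple $(u_1,\dots,u_{k/2})\in[m]^{k/2}$. Let $W_i(a)\subseteq\bF_2^m$ be the span of the forms of cell $a$, restricted to these $m$ bits. For $u\in[m]$, let $\cH_{i,u}$ consist of the sets $e$ of at most $q$ cells such that $\sum_{a\in e}W_i(a)$ contains the $u$-th unit vector.

Let $\pi(A)$ be a witness that passes all tests in the image of $\cl(A)$. We claim that
\begin{equation}\label{eq:decodes}
\text{for every $i$, the cells read by any decisive set under $\pi(A)$ form a member of $\cH_{i,u_i}$.}
\end{equation}
Otherwise there is a vector $z\in\bF_2^m$ with $z_{u_i}=1$ that is orthogonal to $W_i(a)$ for all these cells. Flip the bits between $V_{2i-1}$ and $V_{2i}$ according to $z$. These cells keep their values, so the image is not a no-instance. But the new graph has no $k$-clique. The edges to a third part force any $k$-clique to use $v_{2i-1}$ and $v_{2i}$, and the edge between them has been deleted. This proves \eqref{eq:decodes}.

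For each $i$, consider the following linear program in the variables $\Delta$ and $y_{a,u}\ge0$:
\[
\text{minimize }\Delta\quad\text{subject to}\quad
\sum_{a\in e}y_{a,u}\ge1\ \ (u\in[m],\ e\in\cH_{i,u}),\qquad
\sum_uy_{a,u}\le\Delta\ \ (\text{all }a).
\]
Suppose that the optimum is at most $m^{1/3}$ for every $i$. Define $\Lambda_i(a)=\{u:y_{a,u}\ge1/q\}$ from the $i$-th optimal solution. These lists have size at most $qm^{1/3}\le m^{1/2}$, and every member of $\cH_{i,u}$ contains a cell $a$ with $u\in\Lambda_i(a)$. Together with \eqref{eq:decodes}, this contradicts Lemma~\ref{lem:lists}, applied with $L=1$ and $\cA=[m]^{k/2}$.

So we can fix an $i$ whose optimum satisfies $\Delta>m^{1/3}$. By duality, there are nonnegative numbers $\phi_{u,e}$, for $e\in\cH_{i,u}$, and $\mu_a$ such that
\[
\sum_{u,e}\phi_{u,e}=\Delta,\qquad \lambda_{u,a}:=\sum_{e\ni a}\phi_{u,e}\le\mu_a,\qquad\sum_a\mu_a\le1 .
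\]
Let $\nu_u=\sum_e\phi_{u,e}$ and $\lambda_a=\sum_u\lambda_{u,a}$. Every $e$ has between $1$ and $q$ cells, so $\nu_u\le1$ and $\sum_a\lambda_a\le q\Delta$.

A single index $u$ may carry very little weight, so we merge indices. Let $M=\lfloor m^{1/4}\rfloor=\lfloor\sqrt n\rfloor$, and choose $\tau\colon[m]\to[M]$ uniformly at random. We want, for all $j\in[M]$ and all cells $a$,
\[
\sum_{\tau(u)=j}\nu_u\ge\frac{\Delta}{2M},\qquad
\sum_{\tau(u)=j}\lambda_{u,a}\le\frac{6\lambda_a+\Delta\mu_a}{M}.
\]
The first sum has independent terms in $[0,1]$ and mean $\Delta/M$. The second has independent terms in $[0,\mu_a]$ and mean $\lambda_a/M$. By the Chernoff bounds, the inequalities fail with probability at most $\exp(-\Delta/(8M))$ and $2^{-\Delta/M}$, respectively. Since $\Delta/M\ge m^{1/12}$, some $\tau$ satisfies all of them.

For $j\in[M]$, choose a pair $(u,e)$ with $\tau(u)=j$, with probability proportional to $\phi_{u,e}$. Then cell $a$ belongs to $e$ with probability at most
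\[
\theta_a:=12\lambda_a/\Delta+2\mu_a,\qquad\text{and}\qquad\sum_a\theta_a\le12q+2 .
\]

We can now define the code. Given a message $\xi\in\bF_2^M$, let $x\in\bF_2^m$ be given by $x_u=\xi_{\tau(u)}$. For each cell $a$, fix a linear surjection $\ell_a\colon\bF_2^w\to W_i(a)$. The codeword contains $\lceil\theta_aP\rceil$ copies of the block $(\langle\ell_a(\alpha),x\rangle)_{\alpha\in\bF_2^w}$. Its length is at most $(12q+3)P2^w$.

To decode $\xi_j$, choose $(u,e)$ as above, and write the $u$-th unit vector as $\sum_{a\in e}\ell_a(\alpha_a)$. For each $a\in e$, choose a random copy of its block and a random $\alpha\in\bF_2^w$, and read the positions $\alpha$ and $\alpha+\alpha_a$. On a codeword, the sum of these at most $2q$ bits is $x_u=\xi_j$. Each position is read with probability at most $2/(P2^w)$. Hence $P2^w/8$ corrupted positions affect the answer with probability at most $1/4$. We can take $q'=2q$ and $\delta=1/(8(12q+3))$.
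\end{proof}

\begin{corollary}
A many-one reduction from \textsc{Clique} to $\Pi$ of width $f(k)\log n$ implies constant-query binary linear locally decodable codes of polynomial length. A reduction of width $(\log n)^{f(k)}$ implies such codes of quasipolynomial length.
\end{corollary}

\end{document}
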